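\documentclass[12pt]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{prob}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{frontmatter}

\title{Freiman's lemma for restricted sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of $k$ points of affine dimension $d\geqslant1$, and let $h^{\wedge}A$ be the set of sums of $h$ distinct elements of $A$. Freiman's lemma gives the least possible size of $A+A$. For $2^{\wedge}A$, the exact answer was known on the line and, through the recently proved Freiman--Lev conjecture, in the plane. In this paper, we determine it for all $k$ and $d$. We prove that
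$$|2^{\wedge}A|\geqslant (d+1)k-\frac{d(d+5)}{2},$$
with exactly two exceptions up to affine equivalence: the regular hexagon with its centre, and the vertex set of the three-dimensional cube. For every $h\geqslant 2$, every $d$ and all sufficiently large $k$, we also determine the minimum of $|h^{\wedge}A|$ and all sets attaining it.
\end{abstract}

\end{frontmatter}

\section{Introduction}

For a finite nonempty subset $A$ of a real vector space, let $\dim A$ be the dimension of its affine hull. For a positive integer $h$, put
$$hA=\{a_1+\cdots+a_h: a_i\in A\},\qquad h^{\wedge}A=\{a_1+\cdots+a_h: a_i\in A \text{ pairwise distinct}\},$$
and put $0^{\wedge}A=\{0\}$.

In his 1973 monograph, G.A. Freiman \cite[Lemma 1.14]{Freiman} proved the inequality now called Freiman's lemma.

\begin{thmA}
If $|A|=k$ and $\dim A=d$, then $|2A|\geqslant (d+1)k-\binom{d+1}{2}$.
\end{thmA}

In 2010, M. Matolcsi and I.Z. Ruzsa \cite[Theorem 1.5]{MR} extended it to any number of summands.

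\begin{thmB}
If $|A|=k$, $\dim A=d$ and $h\geqslant1$, then
$$|hA|\geqslant \binom{d+h-1}{d}k-(h-1)\binom{d+h-1}{h}.$$
\end{thmB}

The analogous question for $A-A$ was settled for large sets by Conlon and Lim \cite{CL}. We consider the question for sums of distinct elements.

\begin{prob}
For $h\geqslant 2$, $d\geqslant 1$ and $k\geqslant d+1$, determine
$$m_h(k,d)=\min\{|h^{\wedge}A|: |A|=k,\ \dim A=d\}.$$
\end{prob}

In geometric terms, $m_2(k,d)$ is the least number of distinct midpoints of pairs among $k$ points that affinely span $\mathbb{R}^d$.

In 1995, M.B. Nathanson \cite{Nathanson} solved the case $d=1$. He stated his result for integers. It holds for real numbers as well, since every finite set of reals is Freiman isomorphic, of any prescribed order, to a set of integers.

\begin{thmC}
If $A$ is a set of $k$ real numbers and $0\leqslant h\leqslant k$, then $|h^{\wedge}A|\geqslant h(k-h)+1$, with equality for arithmetic progressions. If $k\geqslant5$ and $2\leqslant h\leqslant k-2$, then equality holds only for arithmetic progressions.
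\end{thmC}

The case $h=d=2$ is contained in a conjecture of Freiman and Lev. After partial results by Freiman, Low and Pitman \cite{FLP}, Lev \cite{Lev} and Schoen \cite{Schoen}, the conjecture was proved in 2026 by Y. Wang and M. Tang \cite{WT}.

\begin{thmD}
Suppose that $A$ consists of $k\geqslant8$ integers, with $\min A=0$, $\gcd(A)=1$ and $\max A\geqslant 2k-4$. Then $|2^{\wedge}A|\geqslant 3k-7$.
\end{thmD}

A two-dimensional set is Freiman isomorphic to sets of integers with minimum $0$, greatest common divisor $1$ and arbitrarily large maximum. Thus Theorem D gives $m_2(k,2)\geqslant3k-7$ for $k\geqslant8$. For subsequent work on $h$-fold restricted sumsets of integers, see Wang \cite{Wang}.

Bounds in terms of the diameter cannot distinguish dimension $d\geqslant3$ from dimension $2$. For $d\geqslant 3$, the best estimates we know of come from Theorem A. Discarding the $k$ sums $a+a$ gives
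\begin{equation}\label{trivial}
|2^{\wedge}A|\geqslant dk-\binom{d+1}{2}.
\end{equation}
Moreover, the points $a\in A$ with $a+a\notin2^{\wedge}A$ contain no three-term progression. By theorems of Roth type they number $o(k)$ when $|2A|=O(k)$ (compare \cite{Schoen}), and this gives $m_2(k,d)\geqslant(d+1)k-o(k)$.

In this paper, we solve the problem for $h=2$ in every dimension and for every size. Put
$$H=\{(0,0),(1,0),(0,1),(1,1),(2,1),(1,2),(2,2)\},\qquad Q=\{0,1\}^3.$$
The set $H$ is an affine image of a regular hexagon together with its centre. Its projections to $\mathbb{Z}$ give the known seven-element exceptions to the bound in Theorem D (see \cite[Section 7]{WT}).

\begin{thm}\label{T1}
Let $|A|=k$ and $\dim A=d\geqslant1$. If $A$ is not affinely equivalent to $H$ or $Q$, then
$$|2^{\wedge}A|\geqslant (d+1)k-\frac{d(d+5)}{2}.$$
Moreover, $m_2(7,2)=13$, $m_2(8,3)=19$, and for all other pairs $(k,d)$ with $k\geqslant d+1$,
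$$m_2(k,d)=(d+1)k-\binom{d+1}{2}-\min\{k,2d\}.$$
\end{thm}

So the sharp bounds $2k-3$ and $3k-7$ continue with $4k-12$, $5k-18$, $6k-25$, and so on. For large sets we also find the extremal configurations, and we treat any number of summands.

\begin{thm}\label{T2}
Let $d\geqslant1$, let $k$ be sufficiently large in terms of $d$, and let $|A|=k$ and $\dim A=d$. Then $|2^{\wedge}A|=m_2(k,d)$ if and only if $A$ is a union of $d$ arithmetic progressions with the same difference, each having at least two terms.
\end{thm}

\begin{thm}\label{T3}
Let $h\geqslant3$ and $d\geqslant1$, and let $k$ be sufficiently large in terms of $h$ and $d$. Then
\begin{equation}\label{hfold}
m_h(k,d)=\sum_{i=0}^{h}\binom{d-1}{i}\bigl((h-i)(k-d+1-h+i)+1\bigr).
\end{equation}
A set $A$ with $|A|=k$ and $\dim A=d$ attains this value if and only if it consists of an arithmetic progression of length $k-d+1$ and $d-1$ further points.
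\end{thm}

Theorem \ref{T3} needs some condition on $k$: we have $m_3(5,2)=m_2(5,2)=8$, whereas the right side of (\ref{hfold}) equals $9$. The thresholds in Theorems \ref{T2} and \ref{T3} come from a removal lemma, and we do not compute them. The problem for $h\geqslant3$ and small $k$ is not settled here.

For a set $A$ with $|A|=k$ and $\dim A=d\geqslant0$, we shall always write
$$\delta(A)=|2^{\wedge}A|-(d+1)k+\frac{d(d+5)}{2}.$$
This is an affine invariant, and we identify the affine hull of $A$ with $\mathbb{R}^d$. We call $A$ \emph{exceptional} if it is a single point or is affinely equivalent to $H$ or $Q$. The vertices, edges and faces of $A$ are those of the polytope $\conv A$. We write $e_1,\ldots,e_d$ for the standard basis, and put
$$\Delta_d=\{0,e_1,\ldots,e_d\},\qquad Q^{-}=Q\backslash\{(1,1,1)\}.$$

Section \ref{S2} computes $\delta$ for some special configurations and states three known results that are used only for large sets.

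In Section \ref{S3}, we study the sets in which no vertex can be deleted at a loss of more than $d$ restricted sums. We show that either an entire edge can be deleted at a sufficient loss, or the set belongs to a short list.

In Section \ref{S4}, we prove that a large set with few restricted sums lies on few lines.

Section \ref{S5} proves Theorem \ref{T1} by an elementary induction, which does not use Theorem D. Section \ref{S6} proves Theorems \ref{T2} and \ref{T3}.

\section{Lemmas}\label{S2}

\begin{lem}\label{lines}
Let $|A|=k$ and $\dim A=d\geqslant1$. Suppose that $A$ lies on $d$ parallel lines, which meet it in the sets $A_1,\ldots,A_d$. Then
\begin{equation}\label{elines}
|2^{\wedge}A|\geqslant (d+1)k-\binom{d+1}{2}-\sum_{i=1}^{d}\min\{|A_i|,2\},
\end{equation}
with equality if the $A_i$ are arithmetic progressions with the same difference. In particular, $\delta(A)\geqslant0$. If $\delta(A)=0$ and $k\geqslant5$, then the $A_i$ are arithmetic progressions with the same difference, each having at least two terms.
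\end{lem}

\begin{proof}
Since $\dim A=d$, the sets $A_i$ are nonempty, and projection along the lines maps them to $d$ affinely independent points. Hence
$$|2^{\wedge}A|=\sum_{i}|2^{\wedge}A_i|+\sum_{i<j}|A_i+A_j|.$$
We have
$$|2^{\wedge}A_i|\geqslant 2|A_i|-1-\min\{|A_i|,2\},\qquad |A_i+A_j|\geqslant|A_i|+|A_j|-1,$$
with equality for progressions with the same difference. Summing gives (\ref{elines}). Since $\binom{d+1}{2}+2d=d(d+5)/2$, we get $\delta(A)\geqslant0$.

If $\delta(A)=0$, then $|A_i|\geqslant2$ for all $i$, and all the above inequalities are equalities. For $d=1$ we apply Theorem C. For $d\geqslant2$ we use the standard fact that sets of reals $X,Y$ with $|X|,|Y|\geqslant2$ and $|X+Y|=|X|+|Y|-1$ are progressions with the same difference.

Lemma \ref{lines} is proved.
\end{proof}

\begin{lem}\label{pyramid}
If $|A|\geqslant2$, $v\in A$ and $\dim(A\backslash\{v\})<\dim A$, then $\delta(A)=\delta(A\backslash\{v\})+1$.
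\end{lem}

\begin{proof}
Let $k=|A|$ and $d=\dim A$. The $k-1$ sums $v+a$ with $a\in A\backslash\{v\}$ lie outside the affine hull of $2(A\backslash\{v\})$. So deleting $v$ removes exactly $k-1$ restricted sums, while
$$\left((d+1)k-\frac{d(d+5)}{2}\right)-\left(d(k-1)-\frac{(d-1)(d+4)}{2}\right)=k-2.$$

Lemma \ref{pyramid} is proved.
\end{proof}

\begin{lem}\label{small}
(1) Every exceptional set has $\delta=-1$.

(2) We have $\delta(Q^{-})=0$, and $\delta(\Delta_r\times\Delta_s)=0$ for $r,s\in\{1,2\}$.

(3) Let $E$ be affinely equivalent to $H$ or $Q$. If $x$ lies in the affine hull of $E$ but not in $\conv E$, then $\delta(E\cup\{x\})\geqslant0$.
\end{lem}

\begin{proof}
(1) This is clear for a single point. Represent $H$ by the set $E\subset\mathbb{C}$ consisting of $0$ and the sixth roots of unity, and let $\Lambda$ be the lattice that it generates. Then
\begin{equation}\label{ehex}
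2^{\wedge}E=\{z\in\Lambda:|z|^2\leqslant3\},
\end{equation}
which has $13=3\cdot7-8$ elements. Represent $Q$ by $E=\{-1,1\}^3$. Then
\begin{equation}\label{ecube}
2^{\wedge}E=\{z\in\{-2,0,2\}^3: z_1z_2z_3=0\},
\end{equation}
which has $19=4\cdot8-13$ elements.

(2) Deleting $(1,1,1)$ from $Q$ removes only the sums $(1,2,2)$, $(2,1,2)$ and $(2,2,1)$. Thus $|2^{\wedge}Q^{-}|=16=4\cdot7-12$. All points of $\Delta_r\times\Delta_s$ are vertices, so
$$|2^{\wedge}(\Delta_r\times\Delta_s)|=\binom{r+2}{2}\binom{s+2}{2}-(r+1)(s+1).$$
For $(r,s)=(1,1),(2,1),(2,2)$ this equals $5=3\cdot4-7$, $12=4\cdot6-12$ and $27=5\cdot9-18$.

(3) By (1), it suffices to find $\dim E+2$ elements of $x+E$ outside $2^{\wedge}E$. We use the models in (1).

Let $E$ be the hexagon with its centre. If $x\notin\Lambda$, then all seven sums are new. If $x\in\Lambda$, then $|x|^2\geqslant3$. Every sixth root of unity $u$ with $\operatorname{Re}(x\bar u)\geqslant0$ then has $|x+u|^2\geqslant4$, so $x+u$ is new by (\ref{ehex}). If $|x|^2=3$, there are four such $u$. If $|x|^2\geqslant4$, there are at least three, and $x+0$ is new as well.

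Let $E=\{-1,1\}^3$. By symmetry, assume that $x_1>1$. The four sums $x+u$ with $u\in E$ and $u_1=1$ have first coordinate greater than $2$, so they are new. We can also choose $u\in E$ with $u_1=-1$ such that no coordinate of $x+u$ vanishes. By (\ref{ecube}), this gives a fifth new sum.

Lemma \ref{small} is proved.
\end{proof}

The remaining lemmas are quoted from the literature and are needed only in Section \ref{S4}.

\begin{lem}[Green and Ruzsa {\cite[Proposition 1.2]{GR}}]\label{model}
Let $A$ be a finite subset of an abelian group with $|2A|\leqslant K|A|$, and let $h\geqslant2$. Then $A$ is Freiman $h$-isomorphic to a subset of an abelian group of order at most $(10hK)^{10K^2}|A|$.
\end{lem}

\begin{lem}[Green {\cite[Theorem 1.5]{Green}}]\label{removal}
Fix $r\geqslant3$. Let $X_1,\ldots,X_r$ be subsets of an abelian group of order $N$ such that $x_1+\cdots+x_r=0$ has $o(N^{r-1})$ solutions with $x_i\in X_i$. Then all solutions can be destroyed by removing $o(N)$ elements from each $X_i$.
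\end{lem}

\begin{lem}[Stanchescu \cite{Stanchescu}]\label{stan}
Let $B\subset\mathbb{Z}^e$ with $\dim B=e\geqslant2$ and $|B|>3\cdot4^e$. If
$$|2B|<\left(e+\frac43\right)|B|-\frac{3e^2+5e+8}{6},$$
then $B$ lies on $e$ parallel lines.
\end{lem}

\section{Results on sets with tight vertices}\label{S3}

In this section, $\dim A=d\geqslant2$. For a vertex $v$ of $A$, put
$$t(v)=|2^{\wedge}A|-|2^{\wedge}(A\backslash\{v\})|.$$
An induction for Theorem \ref{T1} would like to have $t(v)\geqslant d+1$. We call $v$ \emph{tight} if $t(v)=d$. The first proposition shows that, seen from a tight vertex, almost every point of $A$ is a sum of two others. A dichotomy of this kind, for the end points of a set of integers, is used in \cite[Section 7]{WT}.

\begin{pro}\label{vertex}
Every vertex $v$ satisfies $t(v)\geqslant d$. If $v$ is tight, then it lies on exactly $d$ edges, and each of them contains exactly two points of $A$. In that case there are affine coordinates in which $v=0$ and the vertices adjacent to $v$ are $e_1,\ldots,e_d$. In these coordinates $A\subset\mathbb{Z}_{\geqslant0}^d$, and every point of $A\backslash\Delta_d$ is a sum of two distinct nonzero points of $A$.
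\end{pro}

\begin{proof}
Translate so that $v=0$. Call $a\in A\backslash\{0\}$ an \emph{atom} if $a\notin2^{\wedge}(A\backslash\{0\})$. Then $t(v)$ is the number of atoms.

The edges at $0$ span the extreme rays of the cone generated by $A$, and there are at least $d$ of them. If a sum of two points of $A$ lies on an extreme ray, then so do both summands. Hence the nonzero point of $A$ nearest to $0$ on each edge is an atom. So is the second nearest, if it exists, because only one nonzero point precedes it. This proves $t(v)\geqslant d$.

If $t(v)=d$, then there are exactly $d$ edges at $0$, each contains just one nonzero point of $A$, and these $d$ points are the only atoms. They generate the cone, so they form a basis, in which all points of $A$ have nonnegative coordinates. Every other nonzero point of $A$ is a sum of two distinct nonzero points of $A$, each having a smaller coordinate sum. By induction along the finitely many values of this sum, all coordinates are integers.

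Proposition \ref{vertex} is proved.
\end{proof}

For the rest of this section, we assume that \emph{all vertices of $A$ are tight}. In particular, every edge contains exactly two points of $A$. Given a vertex, we use the coordinates of Proposition \ref{vertex} and define
$$m_{ij}=\max\{s: e_j+se_i\in A\}\quad(i\neq j),\qquad M_i=\sum_{j\neq i}m_{ij}.$$

\begin{pro}\label{rows}
(1) We have $e_j+se_i\in A$ for all integers $0\leqslant s\leqslant m_{ij}$. In particular, $m_{ij}=0$ if and only if $e_i+e_j\notin A$.

(2) The vertices adjacent to $e_i$ are $0$ and the points $e_j+m_{ij}e_i$ with $j\neq i$. Every $x\in A$ satisfies
\begin{equation}\label{facet}
x_i+\sum_{j\neq i}(1-m_{ij})x_j\leqslant1.
\end{equation}
\end{pro}

\begin{proof}
(1) Let $e_j+se_i\in A$ with $s\geqslant1$. This point is a sum of two nonzero points of $A\subset\mathbb{Z}_{\geqslant0}^d$. One of them lies on the $i$th axis, so it equals $e_i$. Hence $e_j+(s-1)e_i\in A$, and (1) follows.

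(2) For $j\neq i$, the points of $\conv A$ in the plane spanned by $e_i$ and $e_j$ form a two-dimensional face. One of its two edges at $e_i$ goes to $0$. The other goes to a vertex
$$w_j=s_je_i+r_je_j,$$
where $r_j$ is a positive integer. We have now found $d$ edges at $e_i$, and there are no others since $e_i$ is tight. By Proposition \ref{vertex} applied at $e_i$, every $x\in A$ can be written as
\begin{equation}\label{expand}
x-e_i=-\alpha e_i+\sum_{j\neq i}\beta_j(w_j-e_i),\qquad \alpha,\beta_j\in\mathbb{Z}_{\geqslant0}.
\end{equation}
Taking $x=e_j$ gives $\beta_jr_j=1$, so $r_j=1$ and $s_j\leqslant m_{ij}$. For general $x$, (\ref{expand}) now gives $\beta_j=x_j$ and
$$0\leqslant\alpha=1-x_i+\sum_{j\neq i}(s_j-1)x_j.$$
Taking $x=e_j+m_{ij}e_i$ gives $s_j\geqslant m_{ij}$. Thus $s_j=m_{ij}$, and the last inequality is (\ref{facet}).

Proposition \ref{rows} is proved.
\end{proof}

\begin{pro}\label{edge}
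Suppose that $M_i\geqslant3$ for some vertex and some $i$, and put $A'=A\backslash\{0,e_i\}$. Then one of the following holds:

(i) $A$ lies on $d$ parallel lines;

(ii) $A'$ is not exceptional, and $\delta(A)\geqslant\delta(A')$.
\end{pro}

\begin{proof}
Let $\lambda(x)=\sum_{j\neq i}x_j$. The points of $A$ with $\lambda=0$ are $0$ and $e_i$. By Proposition \ref{rows} (1), those with $\lambda=1$ form the $d-1$ rows
$$R_j=\{e_j+se_i: s=0,1,\ldots,m_{ij}\},\qquad j\neq i.$$
Some $m_{ij}$ is positive, so these rows affinely span the hyperplane $\lambda=1$. If $A$ has no other points, then (i) holds.

Otherwise $\dim A'=d$, and the hyperplane $\lambda=1$ cuts out a facet of $A'$ that contains $d-1+M_i\geqslant d+2$ points of $A'$. A facet of $H$ contains two points of $H$, and a facet of $Q$ contains four points of $Q$. Hence $A'$ is not exceptional.

All elements of $2^{\wedge}A'$ have $\lambda\geqslant2$. On the other hand, $2^{\wedge}A$ contains the disjoint sets $\{e_i\}$ and $R_j+\{0,e_i\}$ $(j\neq i)$, on which $\lambda\leqslant1$. Therefore
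$$|2^{\wedge}A|-|2^{\wedge}A'|\geqslant1+\sum_{j\neq i}(m_{ij}+2)=2d-1+M_i\geqslant2(d+1),$$
that is, $\delta(A)\geqslant\delta(A')$.

Proposition \ref{edge} is proved.
\end{proof}

\begin{pro}\label{classify}
Suppose that $M_i\leqslant2$ for every vertex and every $i$. Then $A$ is affinely equivalent to one of
$$\Delta_d,\qquad \Delta_r\times\Delta_s\ \ (r,s\in\{1,2\}),\qquad Q^{-},\qquad Q,\qquad H.$$
\end{pro}

\begin{proof}
Fix a vertex, and write $i\sim j$ if $i=j$ or $e_i+e_j\notin A$. Suppose that $i,j,l$ are distinct, $i\sim j$ and $i\sim l$. Then $m_{ij}=m_{il}=0$, so $e_j+e_l$ violates (\ref{facet}), and hence $j\sim l$. Thus $\sim$ is an equivalence relation.

We have $m_{ij}\geqslant1$ whenever $i\not\sim j$. So at most two indices lie outside any one class, and the list of class sizes is one of
$$(d),\qquad(2,2),\qquad(1,1,1),\qquad(2,1),\qquad(1,1).$$

{\bf Case 1.} There is one class. Then (\ref{facet}) reads $x_1+\cdots+x_d\leqslant1$, so $A=\Delta_d$.

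{\bf Case 2.} The sizes are $(2,2)$ or $(1,1,1)$. Since $M_i\leqslant2$, we have $m_{ij}=1$ whenever $i\not\sim j$. Then (\ref{facet}) says that the coordinates in each class have sum at most $1$. Also, $A$ contains $\Delta_d$ and all $e_i+e_j$ with $i\not\sim j$. Hence $A$ is $\Delta_2\times\Delta_2$, $Q^{-}$ or $Q$.

{\bf Case 3.} The classes are $\{1,2\}$ and $\{3\}$. Then $m_{31}=m_{32}=1$, so (\ref{facet}) gives $x_3\leqslant1$ on $A$. The equations $x_3=1$, $x_2=0$ therefore define a face. This face lies on a line and contains $m_{13}+1\geqslant2$ points of $A$. So it is an edge, and $m_{13}=1$. Now (\ref{facet}) with $i=1$ gives $x_1+x_2\leqslant1$, and hence $A=\Delta_2\times\Delta_1$.

{\bf Case 4.} The sizes are $(1,1)$, so that $d=2$. By Case 1, we may assume that $m_{12},m_{21}\in\{1,2\}$ at every vertex. Suppose that one of them equals $1$ at some vertex, say $m_{21}=1$. Then $x_2\leqslant1$ on $A$, and the line $x_2=1$ meets $\conv A$ in an edge. Thus $m_{12}=1$ and $A=\Delta_1\times\Delta_1$.

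Otherwise $m_{12}=m_{21}=2$ at every vertex. By Proposition \ref{rows} (2), consecutive vertices of the polygon $\conv A$ satisfy
$$v_{n+2}=v_{n-1}+2(v_{n+1}-v_n).$$
Starting from $(0,1),(0,0),(1,0)$, we obtain $(2,1),(2,2),(1,2)$ and then return to $(0,1)$. The only other integer point of this hexagon is $(1,1)$, which lies in $A$ because $m_{12}\geqslant1$. Hence $A=H$.

Proposition \ref{classify} is proved.
\end{proof}

\section{Structure of large sets with few restricted sums}\label{S4}

In this section, $h\geqslant2$ and $d\geqslant1$ are fixed, and $A$ runs through a sequence of $d$-dimensional sets with $k=|A|\to\infty$. Asymptotic notation refers to this sequence.

The next proposition passes from restricted sums of $A$ to ordinary sums of almost all of $A$. The method, a removal lemma applied in a dense model, is the one used by Shao \cite{Shao} for two summands.

\begin{pro}\label{core}
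Suppose that $|h^{\wedge}A|=O(k)$. Then there are subsets $B\subseteq A$ with $|B|=k-o(k)$ such that, with $e=\dim B$,
\begin{equation}\label{ecore}
|h^{\wedge}A|\geqslant\sum_{i=0}^{h-1}\binom{d-e}{i}|(h-i)B|-o(k).
\end{equation}
\end{pro}

\begin{proof}
Take $Y\subset A$ with $|Y|=h-2$. Then $|2^{\wedge}(A\backslash Y)|\leqslant|h^{\wedge}A|$, and so
$$|2A|\leqslant|h^{\wedge}A|+|Y+A|+k=O(k).$$
By Lemma \ref{model}, $A$ is Freiman $h$-isomorphic to a subset of an abelian group $G$ with $k\leqslant|G|=O(k)$. For each $j\leqslant h$, this isomorphism induces an injection of $jA$ into $G$.

For $2\leqslant j\leqslant h$, let $Z_j$ be the set of $z\in jA$ having at most $k^{j-3/2}$ representations $z=a_1+\cdots+a_j$ with $(a_1,\ldots,a_j)\in A^j$. The equation
$$a_1+\cdots+a_j-z=0,\qquad a_1,\ldots,a_j\in A,\quad z\in Z_j,$$
has at most $|G|k^{j-3/2}=o(|G|^j)$ solutions. By Lemma \ref{removal}, applied in $G$, we can destroy all of them by removing $o(k)$ elements from $Z_j$ and from each of the $j$ copies of $A$. Let $B$ consist of the points of $A$ that are not removed from any copy, for any $j$. Then
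\begin{equation}\label{rare}
|B|=k-o(k),\qquad |jB\cap Z_j|=o(k)\quad(2\leqslant j\leqslant h).
\end{equation}

Choose a set $X\subset A$ of $d-e$ points with $\dim(B\cup X)=d$. Any $z$ has $O(k^{j-2})$ representations in which two summands coincide or some summand lies in $X$. So $jA\backslash Z_j\subseteq j^{\wedge}(A\backslash X)$ for large $k$. By (\ref{rare}), all but $o(k)$ elements of $jB$ lie in $j^{\wedge}(A\backslash X)$. This also holds for $j=1$, since $B\cap X=\emptyset$.

Consequently, for each $I\subseteq X$ with $|I|\leqslant h-1$, all but $o(k)$ elements of
$$(h-|I|)B+\sum_{x\in I}x$$
belong to $h^{\wedge}A$. After a translation we have $0\in B$, and then $X$ is linearly independent modulo the span of $B$. So these sets are pairwise disjoint, and (\ref{ecore}) follows.

Proposition \ref{core} is proved.
\end{proof}

\begin{pro}\label{twolines}
If $|2^{\wedge}A|\leqslant(d+1)k+o(k)$, then $A$ lies on $d$ parallel lines for all large $k$.
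\end{pro}

\begin{proof}
Take $B$ and $e$ from Proposition \ref{core} with $h=2$, and assume that $0\in B$. By (\ref{ecore}),
$$|2B|\leqslant(e+1)|B|+o(k).$$
The group generated by $B$ is isomorphic to $\mathbb{Z}^r$ for some $r\geqslant e$, and the image of $B$ in $\mathbb{Z}^r$ has dimension $r$. Theorem A forces $r=e$ for large $k$, so this group is a lattice in the span of $B$. Thus $B$ lies on $e$ parallel lines, trivially if $e=1$ and by Lemma \ref{stan} if $e\geqslant2$.

Let $\pi:\mathbb{R}^d\to\mathbb{R}^{d-1}$ be the projection along these lines, and put $n(y)=|A\cap\pi^{-1}(y)|$. The set $\pi(B)$ consists of $e$ affinely independent points. Extend it to an affine basis $y_1,\ldots,y_d\in\pi(A)$, numbered so that $n(y_1)$ is largest. Then
$$\sum_{i=1}^{d}n(y_i)=k-o(k),\qquad n(y_1)\geqslant\frac{k}{d}-o(k).$$
For $y,y'\in\pi(A)$, the fibre of $2^{\wedge}A$ over $y+y'$ has at least $n(y)+n(y')-3$ elements. Summing this estimate over the distinct points $y_i+y_j$ $(i\leqslant j)$ already gives $(d+1)k-o(k)$ elements.

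Suppose that $\pi(A)$ contains another point $y$. If $y+y_1$ is not of the form $y_i+y_j$, then its fibre improves the count by at least $n(y_1)-3$.

Otherwise $y=y_i+y_j-y_1$ with $i,j\neq1$. In barycentric coordinates, $y+y_i$ and $y+y_j$ have coefficient $-1$ at $y_1$, so their fibres have not been counted. Hence the count can be improved by $n(y_i)-3$, or by $n(y_j)-3$. Since $y_i+y_j=y+y_1$, it can also be improved by $n(y_1)-n(y_i)-n(y_j)$. One of these three numbers is at least $n(y_1)/3-3$.

In both cases,
$$|2^{\wedge}A|\geqslant\left(d+1+\frac1{3d}\right)k-o(k),$$
which is impossible for large $k$. Hence $|\pi(A)|=d$.

Proposition \ref{twolines} is proved.
\end{proof}

\begin{pro}\label{oneline}
Let $h\geqslant3$ and
$$c=\sum_{i=0}^{h-1}\binom{d-1}{i}(h-i).$$
If $|h^{\wedge}A|\leqslant ck+o(k)$, then for all large $k$ some line contains exactly $k-d+1$ points of $A$.
\end{pro}

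\begin{proof}
Take $B$ and $e$ from Proposition \ref{core}. By (\ref{ecore}) and Theorem B, we have $|h^{\wedge}A|\geqslant c_ek-o(k)$, where
$$c_e=\sum_{i=0}^{h-1}\binom{d-e}{i}\binom{e+h-i-1}{e}.$$
The number $c_e$ is the coefficient of $z^{h-1}$ in
$$\frac{(1+z)^{d-e}}{(1-z)^{e+1}}=\frac{(1+z)^{d-1}}{(1-z)^2}\cdot\frac{1}{(1-z^2)^{e-1}}.$$
All coefficients of the first factor on the right are positive integers. Thus $c_1=c$ and, as $h\geqslant3$, we have $c_e\geqslant c+1$ for $e\geqslant2$. So $e=1$ for large $k$.

Let $L$ be the line containing $B$, and translate so that $0\in L$. Put $A_0=A\cap L$, and let $\pi$ be the projection to $\mathbb{R}^d/L$. Choose a set $X\subset A$ of $d-1$ points whose images form a basis. If $I\subseteq A\backslash L$ and $|I|\leqslant h-1$, then the fibre of $h^{\wedge}A$ over $\sum_{x\in I}\pi(x)$ contains a translate of $(h-|I|)^{\wedge}A_0$. By Theorem C, this fibre has at least
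\begin{equation}\label{fibre}
(h-|I|)k-o(k)
\end{equation}
elements. The subsets $I\subseteq X$ give distinct fibres, and summing (\ref{fibre}) over them gives $ck-o(k)$.

Suppose that there is a point $y\in A\backslash(L\cup X)$. If $\pi(y)\notin\pi(X)$, take $I=\{y\}$. The fibre over $\pi(y)\neq0$ then has at least $(h-1)k-o(k)$ elements, of which we have counted at most $(h-2)k$. If $\pi(y)=\pi(x)$ with $x\in X$, take $I=\{x,y\}$. The fibre over $2\pi(x)$ then has at least $(h-2)k-o(k)$ elements, and we have counted none of them. In both cases $|h^{\wedge}A|\geqslant(c+1)k-o(k)$, which is impossible for large $k$. Hence $A=A_0\cup X$.

Proposition \ref{oneline} is proved.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

We show by induction on $k=|A|$, for all dimensions at once, that $\delta(A)\geqslant0$ whenever $A$ is not exceptional. There is nothing to prove for $k=1$. Let $A$ be a set of $k\geqslant2$ points that is not exceptional, and let $d=\dim A$. By Lemma \ref{lines}, we may assume that $d\geqslant2$.

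By the induction hypothesis and Lemma \ref{small} (1), every smaller set has $\delta\geqslant-1$. If deleting some point lowers the dimension of $A$, then $\delta(A)\geqslant0$ by Lemma \ref{pyramid}. So we may assume that $\dim(A\backslash\{v\})=d$ for all $v\in A$. Three cases remain.

{\bf Case 1.} Some vertex $v$ is not tight. By Proposition \ref{vertex}, we have $t(v)\geqslant d+1$, and so
$$\delta(A)=\delta(A\backslash\{v\})+t(v)-(d+1)\geqslant\delta(A\backslash\{v\}).$$
If $A\backslash\{v\}$ is not exceptional, then the induction hypothesis gives $\delta(A)\geqslant0$. If it is exceptional, then it is affinely equivalent to $H$ or $Q$, and $v$ lies in its affine hull but outside its convex hull. Then Lemma \ref{small} (3) gives $\delta(A)\geqslant0$.

{\bf Case 2.} All vertices are tight, and $M_i\geqslant3$ for some vertex and some $i$. Apply Proposition \ref{edge}. In alternative (i), we have $\delta(A)\geqslant0$ by Lemma \ref{lines}. In alternative (ii), we have $\delta(A)\geqslant\delta(A')\geqslant0$ by the induction hypothesis.

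{\bf Case 3.} All vertices are tight, and $M_i\leqslant2$ for every vertex and every $i$. Apply Proposition \ref{classify}. The sets $H$ and $Q$ are excluded by assumption. So is $\Delta_d$, since deleting a point lowers its dimension. The other sets on the list have $\delta=0$ by Lemma \ref{small} (2).

This closes the induction and proves the inequality of the theorem.

It remains to evaluate $m_2(k,d)$. Using (\ref{trivial}) for $k<2d$ and the inequality just proved for $k\geqslant2d$, we obtain
\begin{equation}\label{final}
|2^{\wedge}A|\geqslant(d+1)k-\binom{d+1}{2}-\min\{k,2d\}
\end{equation}
for every set $A$ that is not exceptional. Given $k\geqslant d+1$, write $k=n_1+\cdots+n_d$, with all $n_i\in\{1,2\}$ if $k<2d$ and all $n_i\geqslant2$ if $k\geqslant2d$. Take affinely independent points $y_1,\ldots,y_d\in\mathbb{R}^{d-1}$. The set
$$\bigcup_{i=1}^{d}\{y_i\}\times\{1,2,\ldots,n_i\}$$
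has dimension $d$, and by Lemma \ref{lines} it attains equality in (\ref{final}). The sets $H$ and $Q$ occur only for $(k,d)=(7,2)$ and $(8,3)$. They have $13$ and $19$ restricted sums, one fewer than the right side of (\ref{final}).

Theorem \ref{T1} is proved.

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $k\geqslant\max\{2d,9\}$. By Theorem \ref{T1}, the equality $|2^{\wedge}A|=m_2(k,d)$ means that $\delta(A)=0$. By Lemma \ref{lines}, it holds for the sets described in the theorem.

Conversely, every sufficiently large set with $\dim A=d$ and $\delta(A)=0$ lies on $d$ parallel lines, since otherwise there would be a sequence of sets contradicting Proposition \ref{twolines}. The last statement of Lemma \ref{lines} then gives the required structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose first that $\dim A=d$ and $A=A_0\cup X$, where $A_0$ consists of $k-d+1$ points on a line $L$ and $|X|=d-1$. After a translation we have $0\in L$, and $X$ is linearly independent modulo $L$. Hence
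$$|h^{\wedge}A|=\sum_{i=0}^{h}\binom{d-1}{i}|(h-i)^{\wedge}A_0|.$$
By Theorem C, this is at least the right side of (\ref{hfold}), with equality if $A_0$ is an arithmetic progression. If $|A_0|\geqslant h+2$, then equality in the term $i=0$ forces $A_0$ to be an arithmetic progression.

The right side of (\ref{hfold}) equals $ck+O(1)$, with $c$ as in Proposition \ref{oneline}. By that proposition, every sufficiently large $d$-dimensional set for which $|h^{\wedge}A|$ does not exceed this value has the form $A_0\cup X$ just considered. This proves both the formula and the description of the extremal sets.
\end{proof}

\end{document}
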